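\documentclass[12pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Sall}{{\rm S}}
\newcommand{\condI}{{\rm(I)}}
\newcommand{\condU}{{\rm(U)}}
\newcommand{\condT}{{\rm(T)}}

\title[Approximation by partitions of unity]{Approximation on spaces of localities by partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
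Anscombe, Dittmann and Fehm proved an approximation theorem for finitely many compact sets of valuations and orderings of a field, whose members need not be independent.

We give a short proof that uses no earlier approximation theorem. One compactness argument yields finitely many separating elements, and multiplying out one product turns these into a partition of unity. The proof works under a weaker uniformity hypothesis, so that it also covers Ershov's theorem for Pr\"ufer holomorphy rings.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field, and we are given centres $x_1,\dots,x_n\in K$ and radii $z_1,\dots,z_n\in K^\times$. The model for all results in this note is the following.

\begin{theorem}[Artin--Whaples 1945\footnote{See \cite{AW}.}]
Consider nontrivial absolute values $|.|_1,\dots,|.|_n$ of $K$.
\begin{enumerate}
\item[$\condI$] Suppose that no two of them are equivalent.
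\end{enumerate}
Then some $x\in K$ satisfies $|x-x_i|_i<|z_i|_i$ for every $i$.
\end{theorem}

For Krull valuations, Ribenboim \cite{Rib} showed that independence can be traded for a compatibility condition on the centres and radii. Block approximation theorems go in another direction, and replace each $|.|_i$ by a possibly infinite set. Many of them concern fields with a local-global principle, see for example \cite{HJP}, but the next one holds for all fields. As in \cite{ADF}, the labels $\condU$, $\condT$, $\condI$ stand for uniformity, topology and independence.

\begin{theorem}[Ershov 2001\footnote{This is \cite[Proposition 2.6.2]{Ers}, as presented in \cite[Theorem 5.12]{ADF}.}]\label{thm:Ershov}
Consider pairwise disjoint sets $S_1,\dots,S_n$ of nontrivial valuations of $K$, with union $S$.
\begin{enumerate}
\item[$\condU$] Suppose that $\bigcap_{v\in S}\OO_v$ is a Pr\"ufer domain whose field of fractions is $K$.
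\item[$\condT$] Suppose that $S_1,\dots,S_n$ are Zariski compact.\footnote{Compact spaces are not required to be Hausdorff.}
\item[$\condI$] Suppose that distinct members of $S$ are independent.
\end{enumerate}
Then some $x\in K$ satisfies $v(x-x_i)\geq v(z_i)$ for every $i$ and every $v\in S_i$.
\end{theorem}

Anscombe, Dittmann and Fehm combined the two directions, and admitted orderings as well. They work in the space $\Sall(K)$ of \emph{localities} of $K$, each of which has a closed unit ball $\OO_v$ and an open unit ball $\MM_v$; the terminology is recalled in Section~\ref{sec:localities}. Their main theorem has two versions. In \emph{Situation $\OO$} one puts $\BB_v=\OO_v$, and in \emph{Situation $\MM$} one puts $\BB_v=\MM_v$. In either situation $\Sall(K)$ carries the topology generated by the sets
$$
\{v\in\Sall(K): a\in\BB_v\},\quad a\in K,
$$
which is the Zariski topology in the first case and its Hochster dual in the second.

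\begin{theorem}[Anscombe--Dittmann--Fehm 2019\footnote{See \cite[Theorem 4.6]{ADF}. We use the numbering of the arXiv version.}]\label{thm:ADF}
Consider sets $S_1,\dots,S_n\subseteq\Sall(K)$, with union $S$, and an element $t\in K^\times$.
\begin{enumerate}
\item[$\condU$] Suppose that $S$ and $t$ satisfy Assumption \ref{ass:poly} below.
\item[$\condT$] Suppose that $S_1,\dots,S_n$ are compact.
\item[$\condI$] Suppose that for all $i\neq j$, $v\in S_i$ and $v'\in S_j$, the localities $v,v'$ are $t$-independent, that in Situation $\MM$ they are incomparable, and that every valuation $w$ coarsening both satisfies $w(x_i-x_j)\geq w(z_i)=w(z_j)$.
\end{enumerate}
Then some $x\in K$ satisfies $x-x_i\in z_i\BB_v$ for every $i$ and every $v\in S_i$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:ADF}, in both situations. The heart of the matter is to find an element $e$ that is close to $0$ on one compact set and close to $1$ on another. Two localities, one from each set, are separated by an element $b$ that is small at the first and large at the second. By compactness, a finite set $B$ of such elements serves for all pairs. From a high power of each $b\in B$ we make a bounded element $e_b$, close to $0$ where $b$ is small and close to $1$ where $b$ is large, and we multiply out
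$$
1=\prod_{b\in B}\bigl(e_b+(1-e_b)\bigr).
$$
Each resulting term is small on the whole first set or on the whole second set, and $e$ is the sum of the terms of the former kind.

Several ingredients are borrowed. High powers are used in this way in \cite{AW}. The formula for $e_b$, the separation of pairs and the final induction on $n$ follow \cite[Section 4]{ADF}, and the use of polynomials without zeros goes back to Dress, Gilmer and Roquette \cite{Dre,Gil,Roq}. Expanding a product of decompositions of $1$ is the familiar argument for comaximal ideals, and products of approximate indicator functions occur in proofs of the Stone--Weierstrass theorem such as \cite{Kap,BD}. What we add is that this expansion, together with Lemma \ref{lem:product}, can replace the rest of the original proof.

Section \ref{sec:localities} treats pairs of localities, and Section \ref{sec:uniformity} extracts from $\condU$ the property that we need. The theorem is proved in Section \ref{sec:main}. In Section \ref{sec:applications} we deduce Theorem \ref{thm:Ershov} and compare our argument with that of \cite{ADF}.

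\section{Pairs of localities}\label{sec:localities}

We use the language of \cite{ADF}, and only basic facts on valuations and orderings, as found in \cite{EP}. A \emph{locality} $v$ of $K$ is a Krull valuation (possibly trivial), an ordering, or an absolute value. It comes with a multiplicative map $|.|_v$ from $K$ to an ordered abelian group with a least element $0$ adjoined. For a valuation this is $v$ written multiplicatively, with the order reversed, and for an ordering it is $|a|_v=\max\{a,-a\}$. We put
$$
\OO_v=\{a:|a|_v\leq1\},\qquad \MM_v=\{a:|a|_v<1\},\qquad \OO_v^\times=\{a:|a|_v=1\},
$$
and identify localities with the same $\OO_v$. A locality that is neither a valuation nor an ordering is called \emph{complex}. By Ostrowski's theorem it is an absolute value with completion $\mathbb{C}$.

We say that $w$ \emph{coarsens} $v$ if $\OO_v\subseteq\OO_w$, and that two localities are \emph{incomparable} if neither coarsens the other. The finest common coarsening of $v$ and $v'$ is written $v\vee v'$. If $v,v'$ are distinct orderings, then $w=v\vee v'$ is a valuation, and both induce orderings on its residue field. They are \emph{strongly incomparable} if these induced orderings differ, that is, if $u>_v0>_{v'}u$ for some $u\in\OO_w^\times$. Finally, for $t\in K^\times$, two localities $v,v'$ are \emph{$t$-independent} if $t\in\OO_{v\vee v'}^\times$ and, in case both are orderings, they are strongly incomparable.

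For subsets $X,Y\subseteq K$, we write $XY$ for the set of all products $ab$ with $a\in X$ and $b\in Y$; no sums are taken. The following lemma is well known for two valuations.

\begin{lemma}\label{lem:product}
Let each of $v,v'$ be a valuation or an ordering. If both are orderings, suppose that they are strongly incomparable. Then $w=v\vee v'$ is a valuation, and $\OO_w=\OO_v\OO_{v'}$. If $v,v'$ are incomparable, then also $\OO_w=\MM_v\MM_{v'}$.
\end{lemma}

\begin{proof}
The set $W=\OO_v\OO_{v'}$ is closed under multiplication, contains $\OO_v$ and $\OO_{v'}$, and is contained in $\OO_w$. If it is closed under addition, then it is a valuation ring and hence equals $\OO_w$. When one of the two localities is a valuation, say $v$, this follows from $a+b\in a\OO_v\cup b\OO_v$.

When both are orderings we have $a+b\in 2a\OO_v\cup 2b\OO_v$, so it is enough to show that $2\in W$. Since $2=a\cdot(2/a)$, we only need some $a\in\OO_v$ with $|a|_{v'}\geq2$. Let $H$ be the convex hull of $\mathbb{Z}$ with respect to $v'$, which is the smallest valuation ring containing $\OO_{v'}$. If $\OO_v\not\subseteq H$, take $a\in\OO_v\setminus H$. Otherwise $H=\OO_w$, so there is $u\in H^\times$ with $u>_v0>_{v'}u$. As $|u|_{v'}$ lies between two positive rationals, we can multiply $u$ by a power of $2$ to achieve $-1<_{v'}u\leq_{v'}-\frac12$. Then $a=(1+u)^{-1}$ will do.

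If $v,v'$ are incomparable, choose $p\in\OO_v\setminus\OO_{v'}$ and $q\in\OO_{v'}\setminus\OO_v$. Then $p/q\in\MM_v$ and $q/p\in\MM_{v'}$, so $W=(\frac pq\OO_v)(\frac qp\OO_{v'})\subseteq\MM_v\MM_{v'}\subseteq W$.
\end{proof}

\section{A weaker uniformity condition}\label{sec:uniformity}

Let $S\subseteq\Sall(K)$ and $t\in K^\times$. In our notation, \cite[Assumption 3.1]{ADF} reads as follows.

\begin{assumption}\label{ass:poly}
There is $f\in K[X]$, with leading term $a_dX^d$ and $d\geq2$, such that for all $v\in S$ and $a,b\in K$:
\begin{enumerate}[(i)]
\item if $|b|_v\leq1$, then $|f(b)|_v\leq1$;
\item if $|b|_v\leq1$, then $|f(b)|_v\geq|t|_v$;
\item if $|b|_v>1$, then $|tb^d|_v\leq|f(b)|_v\leq|b^d|_v$ and $|f(b)-a_db^d|_v\leq|b^{d-1}|_v$;
\item $|t(a+b)|_v\leq\max\{|a|_v,|b|_v\}$.
\end{enumerate}
\end{assumption}

Note that (iv), applied to $1+0$, gives $|t|_v\leq1$. We need the polynomial only to verify the next condition.

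\begin{assumption}\label{ass:cutoff}
Every $v\in S$ is a valuation or an ordering and satisfies \ref{ass:poly}(iv). Moreover, every $b\in K^\times$ has a \emph{cutoff}, by which we mean an element $e\in K$ with
$$
|te|_v\leq\min\{1,|b|_v\}\quad\text{and}\quad|t(1-e)|_v\leq\min\{1,|b|_v^{-1}\}\quad\text{for all }v\in S.
$$
\end{assumption}

For a set of orderings, for instance, one can take $t=\frac12$ and $e=b^2/(1+b^2)$.

\begin{proposition}\label{prop:cutoff}
If $S$ and $t$ satisfy Assumption \ref{ass:poly}, then $S$ and $t^3$ satisfy Assumption \ref{ass:cutoff}.
\end{proposition}

\begin{proof}
Let $v\in S$ and write $|.|=|.|_v$. As $|t|\leq1$, condition (iv) also holds for $t^3$. By (ii) and (iii) we have $|f(b)|\geq|t|$ for all $b\in K$. Hence $f$ has no zero in $K$, and $v$ is not complex, since otherwise $K$ would be dense in $\mathbb{C}$, where $f$ has a zero. Also $|a_d|\leq|t|^{-1}$. This is clear for the trivial valuation. For any other $v$, choose $b$ with $|b|>1$ and apply (iii) and (iv) to $a_db^d=f(b)-(f(b)-a_db^d)$.

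Given $b\in K^\times$, put $e=a_db^d/f(b)$, which does not depend on $v$. If $|b|\leq1$, then $|e|\leq|t|^{-2}|b|$, and so $|1-e|\leq|t|^{-3}$ by (iv). If $|b|>1$, then (iii) gives $|1-e|\leq|t|^{-1}|b|^{-1}$, and so $|e|\leq|t|^{-2}$ by (iv). In both cases the two inequalities of Assumption \ref{ass:cutoff} hold with $t^3$ in place of $t$.
\end{proof}

\section{The approximation theorem}\label{sec:main}

In this section $S$ and $t$ satisfy Assumption \ref{ass:cutoff}, and we work in either of the two situations. For $v\in S$, the set $\BB_v$ contains with any element all elements of smaller or equal size $|.|_v$. Hence \ref{ass:poly}(iv) gives $t\BB_v+t\BB_v\subseteq\BB_v$, and by induction on $m$,
\begin{equation}\label{eq:sum}
\text{a sum of at most $2^m$ elements of $t^m\BB_v$ lies in $\BB_v$.}
\end{equation}

\begin{proposition}\label{prop:partition}
Let $S_1,\dots,S_n\subseteq S$ be compact and let $c_1,\dots,c_n\in K$. Suppose that for all $i<n$, $v\in S_i$ and $v'\in S_n$, the localities $v,v'$ are $t$-independent, that in Situation $\MM$ they are incomparable, and that $c_i,c_n\in\OO_{v\vee v'}$. Then there is $e\in K$ with
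$$
ec_i\in\BB_v\ \text{ for all }i<n,\ v\in S_i,\qquad\text{and}\qquad(1-e)c_n\in\BB_{v'}\ \text{ for all }v'\in S_n.
$$
\end{proposition}

\begin{proof}
For $i\leq n$ and $v\in S_i$, call $b\in K^\times$ \emph{small at} $(i,v)$ if $bt^{-1}$ and $bc_i$ lie in $\BB_v$. This is an open condition on $v$.

Let $i<n$, $v\in S_i$ and $v'\in S_n$. We claim that there is $b\in K^\times$ such that
\begin{equation}\label{eq:separate}
b\text{ is small at }(i,v)\quad\text{and}\quad b^{-1}\text{ is small at }(n,v').
\end{equation}
Choose $g\in\{t^{-1},c_i\}$ with $|g|_v$ maximal, and $g'\in\{t^{-1},c_n\}$ with $|g'|_{v'}$ maximal. Then $gg'$ is a nonzero element of $\OO_{v\vee v'}$, so by Lemma \ref{lem:product} we have $gg'=pp'$ with $p\in\BB_v$ and $p'\in\BB_{v'}$. The element $b=p/g$ satisfies $bg=p$ and $b^{-1}g'=p'$, which proves the claim. As the spaces $S_i\times S_n$ are compact, there is a finite set $B\subseteq K^\times$ that contains such a $b$ for every $i$, $v$ and $v'$.

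Let $m$ be the cardinality of $B$, and for $b\in B$ let $e_b$ be a cutoff of $b^{2m+1}$. Then
$$
1=\sum_{A\subseteq B}\lambda_A,\qquad\text{where}\quad\lambda_A=\prod_{b\in A}e_b\prod_{b\in B\setminus A}(1-e_b).
$$
Let $\mathcal{A}$ consist of those $A\subseteq B$ that, for every $i<n$ and $v\in S_i$, contain an element which is small at $(i,v)$. We put $e=\sum_{A\in\mathcal{A}}\lambda_A$, so that $1-e=\sum_{A\notin\mathcal{A}}\lambda_A$.

Let $A\in\mathcal{A}$, $i<n$ and $v\in S_i$, and take $b\in A$ small at $(i,v)$. All $m$ factors of $\lambda_A$ have size at most $|t|_v^{-1}$, and the factor $e_b$ has size at most $|t|_v^{-1}|b|_v^{2m+1}$. Since $|b|_v\leq|t|_v$, we get
$$
|\lambda_Ac_i|_v\leq|t|_v^{-m}\,|b|_v^{2m}\,|bc_i|_v\leq|t^mbc_i|_v.
$$
Thus $\lambda_Ac_i\in t^m\BB_v$, and \eqref{eq:sum} gives $ec_i\in\BB_v$.

Now let $A\notin\mathcal{A}$ and $v'\in S_n$. There are $i<n$ and $v\in S_i$ such that no element of $A$ is small at $(i,v)$. An element $b\in B$ satisfying \eqref{eq:separate} for this $i$, $v$ and $v'$ therefore lies outside $A$, so $1-e_b$ is a factor of $\lambda_A$. The same estimate, with $1-e_b$ and $b^{-1}$ in place of $e_b$ and $b$, shows that $\lambda_Ac_n\in t^m\BB_{v'}$. By \eqref{eq:sum}, $(1-e)c_n\in\BB_{v'}$.
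\end{proof}

\begin{theorem}\label{thm:main}
Consider sets $S_1,\dots,S_n\subseteq\Sall(K)$, with union $S$, and an element $t\in K^\times$.
\begin{enumerate}
\item[$\condU$] Suppose that $S$ and $t$ satisfy Assumption \ref{ass:cutoff}.
\item[$\condT$] Suppose that $S_1,\dots,S_n$ are compact.
\item[$\condI$] Suppose that condition $\condI$ of Theorem \ref{thm:ADF} holds.
\end{enumerate}
Then some $x\in K$ satisfies $x-x_i\in z_i\BB_v$ for every $i$ and every $v\in S_i$.
\end{theorem}

\begin{proof}
For $n=1$ the centre $x_1$ is a solution, so let $n>1$. By $t$-independence, $w(t)=0$ for all valuations $w$ occurring in $\condI$, so $\condI$ also holds for the radii $tz_i$. By induction there is $y\in K$ with $y-x_i\in tz_i\BB_v$ for all $i<n$ and $v\in S_i$. Put
$$
c_i=\frac{x_n-y}{tz_i},\qquad i=1,\dots,n.
$$
If $i<n$, $v\in S_i$ and $v'\in S_n$, then $w=v\vee v'$ is a valuation by Lemma \ref{lem:product}, and
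$$
w(x_n-y)\geq\min\{w(x_n-x_i),w(x_i-y)\}\geq w(tz_i)=w(tz_n).
$$
Hence $c_i,c_n\in\OO_w$. Take $e$ as in Proposition \ref{prop:partition}, and let $x=y+e(x_n-y)$. Then
\begin{align*}
x-x_i&=(y-x_i)+tz_i\,ec_i\in z_i(t\BB_v+t\BB_v)\subseteq z_i\BB_v&&\text{for }i<n,\ v\in S_i,\\
x-x_n&=-tz_n(1-e)c_n\in z_n\BB_v&&\text{for }v\in S_n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADF}]
Localities that are $t$-independent are $t^3$-independent. So by Proposition~\ref{prop:cutoff}, Theorem \ref{thm:main} applies with $t^3$ in place of $t$.
\end{proof}

\section{An application and a comparison}\label{sec:applications}

\subsection{Pr\"ufer holomorphy rings}

The methods of \cite{ADF} give Theorem \ref{thm:Ershov} under an extra hypothesis on powers of two-generated ideals, see \cite[Remark 3.12 and Section 5.7]{ADF}. Ours give it in full, and independence can be relaxed to compatibility. The link between Pr\"ufer rings and approximation is itself classical; see \cite{Gra} for finitely many valuations.

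\begin{corollary}\label{cor:Pruefer}
Consider sets $S_1,\dots,S_n$ of valuations of $K$, with union $S$.
\begin{enumerate}
\item[$\condU$] Suppose that $R=\bigcap_{v\in S}\OO_v$ is a Pr\"ufer domain whose field of fractions is $K$.
\item[$\condT$] Suppose that $S_1,\dots,S_n$ are Zariski compact.
\item[$\condI$] Suppose that $w(x_i-x_j)\geq w(z_i)=w(z_j)$ whenever $i\neq j$ and $w$ coarsens both a member of $S_i$ and a member of $S_j$.
\end{enumerate}
Then some $x\in K$ satisfies $v(x-x_i)\geq v(z_i)$ for every $i$ and every $v\in S_i$.
\end{corollary}

\begin{proof}
For $b\in K^\times$ the fractional ideal $R+Rb$ is invertible, so $1=\alpha+\beta b$ with $\alpha,\alpha b,\beta,\beta b\in R$. Thus $e=\beta b$ is a cutoff of $b$ for $t=1$. Since any two valuations are $1$-independent, Theorem~\ref{thm:main} applies in Situation $\OO$.
\end{proof}

Theorem \ref{thm:Ershov} is a special case, because there the only possible $w$ in $\condI$ is the trivial valuation.

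\subsection{Comparison with the original proof}

In \cite{ADF}, two localities are separated by passing to a residue field and applying there the approximation theorem for independent localities, which rests on \cite{PZ}; see \cite[Theorem 2.8 and Proposition 2.9]{ADF}. Here the identity $\OO_{v\vee v'}=\BB_v\BB_{v'}$ does this.

The separating elements are then merged in \cite{ADF} by an iterated approximate maximum $\phi$, constructed and estimated in \cite[Proposition 3.9 and Corollary 3.10]{ADF}. It is applied three times in \cite[Lemmas 4.2 and 4.5]{ADF}, twice after a compactness argument, and it is designed to lose no precision at any stage. We need no such function. We accept a loss of $t^{-2m}$ from the products and sums, and make up for it by choosing the exponent $2m+1$ after the finite set $B$ has been fixed. Since the estimates of Proposition \ref{prop:cutoff} may then be crude, condition \ref{ass:poly}(i) is never used.

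\end{document}
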